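\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Maximal symmetries of concise tensors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-3em}
\begin{abstract}
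Holtrup and Zuiddam (2026) proved that a concise $n\times n\times n$ tensor has stabilizer dimension at most $n^2+1$, with equality precisely for the null algebra tensors and for $e_1\wedge e_2\wedge e_3$. Their proof combines a filtration along row and column profiles with the earlier solution for binding tensors and the classification of matrix spaces of rank at most two. We give a short, self-contained proof of the full theorem that needs none of these three ingredients. All upper bounds come from one lemma, which restricts the symmetries of a matrix tuple to the image of its first matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{stabilizer dimension} of a tensor $T\in\CC^n\otimes\CC^n\otimes\CC^n$ counts its continuous symmetries under changes of basis in the three factors. Conner, Gesmundo, Landsberg and Ventura asked how large it can be for a concise tensor, and which tensors reach the maximum \cite[Problem~3.5]{CGLV}. Holtrup and Zuiddam \cite{HZ} recently answered both questions (Theorem~\ref{th:main}). In this note we give a simpler proof of their theorem. After the standard passage to the Lie algebra, it uses only linear algebra and unique factorization of polynomials.

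The proof in \cite{HZ}, which is the only earlier one we know of, has three components.

\emph{Binding tensors.} A tensor is binding if its slice spans in two different directions contain invertible matrices. This case was settled in \cite[Proposition~3.2]{CGLV}, by degenerating to the null algebra tensor (compare Bl\"aser--Lysikov \cite{BL}) and computing the stabilizer of that tensor.

\emph{Matrix spaces of small rank.} Slice spans of rank at most two are treated using their classification, due to Westwick \cite{Wes} in rank one and Atkinson--Lloyd \cite{AL} in rank two (see also Eisenbud--Harris \cite{EH}).

\emph{Rank profiles.} In the remaining cases, one constructs a basis of slices with non-increasing row and column profiles, filters the stabilizer of a tuple of slices accordingly, bounds each graded piece, and optimizes the resulting sum over the profiles \cite[Sections~4--6]{HZ}.

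\subsection{Basics and examples}

Write $G_T$ for the stabilizer of $T$ in $\GL_n\times\GL_n\times\GL_n$, and $S\cong T$ if $S$ and $T$ lie in the same orbit. The \emph{slices} of $T=\sum_{i,j,k}T_{ijk}\,e_i\otimes e_j\otimes e_k$ in direction 3 are the matrices $S_k=(T_{ijk})_{i,j}$. Throughout, $V\coloneqq\linspan(S_1,\dots,S_n)$ denotes the \emph{slice span}.

\begin{definition}
A family of $n\times n$ matrices is \emph{full} if their images span $\CC^n$ and their kernels intersect in $0$. The tensor $T$ is \emph{concise} if $V$ is full and $\dim V=n$.
\end{definition}

Two concise tensors are isomorphic if and only if their slice spans satisfy $V'=PVP'$ for some $P,P'\in\GL_n$. Swapping the first two factors of $T$ transposes $V$. Neither isomorphisms nor permutations of the factors change $\dim G_T$.

The \emph{max-rank} $\Q_3(T)$ is the largest rank of a matrix in $V$. Slicing in the other directions defines $\Q_1(T)$ and $\Q_2(T)$. In terms of $V$,
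\begin{equation}\label{eq:Q2}
\Q_2(T)=\max_{v\in\CC^n}\dim\{Nv : N\in V\}.
\end{equation}

The Lie algebra of $G_T$ consists of the triples of matrices $(X,Y,Z)$ such that $XS_k+S_kY^{\mathsf T}+\sum_l Z_{kl}S_l=0$ for all $k$ \cite[II.2.5]{Kra}. If $T$ is concise, the $S_l$ are linearly independent, so $(X,Y)$ determines $Z$. Renaming $-Y^{\mathsf T}$ as $Y$, we get
\[
\dim G_T=\dim\fs,\qquad\text{where}\quad \fs\coloneqq\{(X,Y) : XN-NY\in V\text{ for all }N\in V\}.
\]
For the two extremal examples, both concise, we only need lower bounds.

\begin{example}[Null algebra tensor]\label{ex:null}
Let
\[
\mathsf N_n\coloneqq e_1\otimes e_1\otimes e_1+\sum_{i=2}^n(e_i\otimes e_i\otimes e_1+e_i\otimes e_1\otimes e_i)
\]
and $L\coloneqq\linspan(e_2,\dots,e_n)$. The slice span is $V=\CC I\oplus\{N:\im N\subseteq L\subseteq\ker N\}$. It is closed under products, and $[X,V]\subseteq V$ whenever $XL\subseteq L$. So $\fs$ contains every pair $(X+N,X)$ with $XL\subseteq L$ and $N\in V$. Hence $\dim G_{\mathsf N_n}\geq(n^2-n+1)+n=n^2+1$.
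\end{example}

\begin{example}[Skew-symmetric tensor]\label{ex:skew}
The slice span of $\mathsf D\coloneqq e_1\wedge e_2\wedge e_3\in\CC^3\otimes\CC^3\otimes\CC^3$ is the space of skew-symmetric $3\times3$ matrices. So $\fs$ contains every pair $(X+\lambda I,-X^{\mathsf T})$ with $X\in\CC^{3\times 3}$ and $\lambda\in\CC$. Hence $\dim G_{\mathsf D}\geq10=3^2+1$.
\end{example}

\subsection{Main result}

\begin{theorem}[Holtrup--Zuiddam {\cite[Theorem~1.10]{HZ}}]\label{th:main}
Every concise $T\in\CC^n\otimes\CC^n\otimes\CC^n$ satisfies $\dim G_T\leq n^2+1$. The bound is attained if and only if
\begin{enumerate}[\upshape(1)]
\item $T\cong\mathsf N_n$ up to a permutation of the three factors, or
\item $n=3$ and $T\cong\mathsf D$.
\end{enumerate}
\end{theorem}

Two observations shorten the proof. The first concerns solutions $(X,Y)$ of a system $XM_i=M_iY$. If $X$ vanishes on $\im M_1$, then $Y$ takes values in $\ker M_1$, so $X$ maps $\im M_i$ into $M_i(\ker M_1)$ for all $i$ at once. This gives a dimension bound (Lemma~\ref{lem:restriction}) that replaces the profiles, the filtration and the optimization. Applied to a pair $(M_1,I)$, the same bound handles every tensor with an invertible matrix in one of its slice spans, equality case included. The theorem on binding tensors is therefore not needed.

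The second observation is that one should slice in the direction of \emph{largest} max-rank. Rank two then only has to be considered when it bounds all directions, and in that situation a direct computation produces $\mathsf D$.

\subsection{Relation to earlier work}

We take several ideas from \cite{HZ}: dividing into cases by max-rank, reducing to a matrix tuple as in \eqref{eq:eval}, and the invariant subspace in Step~2 of Section~\ref{sec:singular} (their Claim~6.2). Restriction to $\im M_1$ is the first step of their filtration, and our choice of a tuple is a weak form of their choice of a good basis. Theorem~\ref{th:singular} is their Theorem~3.1, with a shorter proof. We do not need or reprove their finer bound for matrix tuples \cite[Theorem~1.11]{HZ}.

The statements in Section~\ref{sec:bounded} are known. Lemma~\ref{lem:blocks}, and its use in analysing spaces of small rank, go back to Flanders \cite{Fla} and Atkinson \cite{Atk}. Lemma~\ref{lem:skew} is essentially a case of Gesmundo--Zuiddam \cite[Lemma~4.3]{GZ}, where it is deduced from the rank-two classification. The argument about rank-one matrices at the end of Section~\ref{sec:invertible} is classical. We include proofs of all of these.

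\section{Slice spans of bounded rank}\label{sec:bounded}

Let $T$ be concise with $q\coloneqq\Q_3(T)<n$. After a change of bases, $V$ contains $M\coloneqq\diag(I_q,0)$.

\begin{lemma}[Flanders \cite{Fla}, Atkinson \cite{Atk}]\label{lem:blocks}
Every $N\in V$ has the block form
\[
N=\begin{pmatrix}A&B\\C&0\end{pmatrix},\qquad\text{with $A$ of size $q\times q$,}\quad CB=0,\quad CAB=0.
\]
\end{lemma}
\begin{proof}
Let $E$ be the lower right block of $N$. For small $t$ the block $I_q+tA$ of $M+tN$ is invertible. Since $\rk(M+tN)\leq q$, its Schur complement vanishes:
\[
0=tE-t^2C(I_q+tA)^{-1}B=tE-t^2CB+t^3CAB-\cdots.
\]
Now compare coefficients.
\end{proof}

We regard the entries of $A,B,C$ as linear forms on $V$. Since $V$ is full, the rows of $C$ are linearly independent over $\CC$, and so are the columns of $B$. In particular, none of them is zero.

\begin{lemma}\label{lem:skew}
Let $T$ be concise with $\Q_3(T)<n$. If $\Q_2(T)\leq2$ and $\Q_3(T)\leq2$, then $n=3$ and $T\cong\mathsf D$.
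\end{lemma}
\begin{proof}
If $q=1$, then $CB=0$ says that a product of two nonzero linear forms is zero, which is impossible. So $q=2$ and $n\geq3$. We repeatedly use a consequence of unique factorization: if $x,y$ are independent linear forms and $s,t$ are forms of degree $k\geq1$, then
\begin{equation}\label{eq:ufd}
xs+yt=0\quad\Longrightarrow\quad(s,t)=h\cdot(y,-x)\ \text{ for a form $h$ of degree $k-1$.}
\end{equation}

Let $(x,y)$ be the first row of $C$. We claim that $x$ and $y$ are independent. Otherwise the matrices in $V$ with zero third row form a hyperplane $W$, which contains $M$ and has dimension $n-1\geq2$. Pick $M'\in W\setminus\CC M$ and $M''\in V\setminus W$. If $Mv=(v_1,v_2,0,\dots,0)^{\mathsf T}$ and $M'v$ were dependent for all $v$, then $M'$ would vanish below its second row, and \eqref{eq:ufd} would give $M'\in\CC M$. So for generic $v$ the vectors $Mv$ and $M'v$ are independent. Both have third coordinate zero, while $M''v$ does not. By \eqref{eq:Q2} we get $\Q_2(T)\geq3$, a contradiction.

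By $CB=0$ and \eqref{eq:ufd}, every column of $B$ is a scalar multiple of $(y,-x)^{\mathsf T}$. The columns are independent, so there is only one. Thus $n=3$ and $C=(x,y)$, and after scaling the last column, $B=(y,-x)^{\mathsf T}$.

Next, $C(AB)=0$ and \eqref{eq:ufd} give $AB=zB$ for a linear form $z$. Applying \eqref{eq:ufd} to $(A-zI_2)B=0$ shows that both rows of $A-zI_2$ are scalar multiples of $(x,y)$. So we may subtract multiples of the third row from the first two to get $A=zI_2$. Swapping the first two rows and changing a sign then turns
\[
\begin{pmatrix}z&0&y\\0&z&-x\\x&y&0\end{pmatrix}\qquad\text{into}\qquad\begin{pmatrix}0&z&-x\\-z&0&-y\\x&y&0\end{pmatrix}.
\]
As $\dim V=3$, we obtain all skew-symmetric matrices.
\end{proof}

\section{Proof outline}

Theorem~\ref{th:main} follows from Lemma~\ref{lem:skew} and two bounds. In both, $T\in\CC^n\otimes\CC^n\otimes\CC^n$ is concise and $q\coloneqq\Q_3(T)$.

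\begin{theorem}\label{th:singular}
If $q<n$, then $\dim G_T\leq n^2+1-(q-2)(n-q)$.
\end{theorem}

\begin{theorem}\label{th:invertible}
If $q=n$, then $\dim G_T\leq n^2+1$. In case of equality, $T\cong\mathsf N_n$ up to swapping the first two factors.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Permute the factors so that $q=\Q_3(T)$ is the largest of the three max-ranks. This does not affect the statement, since permuting the factors of $\mathsf D$ only changes its sign. There are three cases.
\begin{itemize}
\item If $q=n$, Theorem~\ref{th:invertible} gives the bound, with equality only in case (1).
\item If $q<n$ and $q\geq3$, Theorem~\ref{th:singular} gives $\dim G_T\leq n^2$.
\item If $q<n$ and $q\leq2$, Lemma~\ref{lem:skew} gives $T\cong\mathsf D$. Then $q=2$, and Theorem~\ref{th:singular} gives $\dim G_T\leq n^2+1$.
\end{itemize}
Conversely, the tensors in (1) and (2) attain the bound by Examples~\ref{ex:null} and~\ref{ex:skew}.
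\end{proof}

We derive both remaining theorems from the lemma in the next section.

\section{Restriction argument}

Let $T$ be concise. For $M_1,\dots,M_d\in V$, consider the linear map
\[
\varepsilon:\fs\to V^d,\qquad(X,Y)\mapsto(XM_i-M_iY)_{i=1}^d.
\]
Its kernel is contained in $H\coloneqq\{(X,Y):XM_i=M_iY\text{ for }i=1,\dots,d\}$. Therefore
\begin{equation}\label{eq:eval}
\dim G_T\leq\rk\varepsilon+\dim H.
\end{equation}
Let $U\coloneqq\im M_1$ and $K\coloneqq\ker M_1$. For $(X,Y)\in H$, the equation $XM_1=M_1Y$ gives $XU\subseteq U$ and $YK\subseteq K$. Let
\[
R\coloneqq\{X|_U:(X,Y)\in H\}\subseteq\End(U),\qquad b\coloneqq\max_i\dim M_iK.
\]

\begin{lemma}\label{lem:restriction}
If $(M_1,\dots,M_d)$ is full, then $\dim G_T\leq\rk\varepsilon+\dim R+b\dim K$.
\end{lemma}
\begin{proof}
By \eqref{eq:eval}, it suffices to show that the pairs $(X,Y)\in H$ with $X|_U=0$ form a space of dimension at most $b\dim K$. For such a pair $M_1Y=XM_1=0$, so $\im Y\subseteq K$. Hence
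\[
X(\im M_i)=M_i(\im Y)\subseteq M_iK\qquad\text{for every $i$.}
\]
The images of the $M_i$ span $\CC^n$, so we can complete a basis of $U$ to a basis of $\CC^n$ by $\dim K$ vectors, each lying in some $\im M_i$. Then $X$ is zero on $U$ and sends each added vector into a prescribed space of dimension at most $b$. Finally, $X$ determines $Y$, because it determines every $M_iY$ and the kernels of the $M_i$ intersect in $0$.
\end{proof}

\section{Singular slice spans}\label{sec:singular}

In this section we prove Theorem~\ref{th:singular}. Put $V$ in the block form of Lemma~\ref{lem:blocks} and take $M_1=\diag(I_q,0)$. For every $N\in V$, the space $NK$ is the image of its block $B$, and it lies in $U$.

\paragraph{Step 1: Choose a short full tuple.}
Let $b$ and $c$ be the largest ranks of the blocks $B$ and $C$ on $V$. Both lie between $1$ and $q$. Transposing if necessary, assume $b\leq c$. Let $M_2$ be a generic element of $V$, so that it attains both ranks. Then $b=\dim M_2K\geq\dim NK$ for all $N\in V$, in agreement with the notation of Lemma~\ref{lem:restriction}. Moreover,
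\[
\dim(\ker M_1\cap\ker M_2)=n-q-b,\qquad n-\dim(\im M_1+\im M_2)=n-q-c\leq n-q-b.
\]
Append elements of $V$ one at a time. As long as the common kernel is nonzero, the elements that fail to shrink it form a proper subspace of $V$, because $V$ is full. Likewise, as long as the sum of the images is not $\CC^n$, the elements that fail to enlarge it form a proper subspace. A vector space is not a union of two proper subspaces, so one new element can do both. We therefore obtain a full tuple of length $d\leq 2+(n-q-b)$.

\paragraph{Step 2: Count.}
For $(X,Y)\in H$ we have $XM_2K=M_2YK\subseteq M_2K$. So every element of $R$ preserves the $b$-dimensional subspace $M_2K$ of $U$, and $\dim R\leq q^2-b(q-b)$. Since $\rk\varepsilon\leq nd$ and $1\leq b\leq q$, Lemma~\ref{lem:restriction} gives
\begin{align*}
\dim G_T&\leq n(n-q-b+2)+q^2-b(q-b)+b(n-q)\\
&=n(n-q+2)+(q-b)^2\\
&\leq n(n-q+2)+(q-1)^2\\
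&=n^2+1-(q-2)(n-q).
\end{align*}
This proves Theorem~\ref{th:singular}.\qed

\section{Slice spans with an invertible matrix}\label{sec:invertible}

In this section we prove Theorem~\ref{th:invertible}. For $n=1$ we have $T\cong\mathsf N_1$ and $\fs=\CC^2$, so let $n\geq2$. After a change of bases, $I\in V$. Then $V=\CC I\oplus V_0$, where $V_0$ consists of the traceless matrices in $V$ and has dimension $n-1$.

\paragraph{Step 1: Count.}
Let $N\in V_0$ be any nonzero element and let $\lambda$ be an eigenvalue of $N$. We use the full pair $(M_1,M_2)=(N-\lambda I,\,I)$. As $N$ is not scalar, $r\coloneqq\rk M_1$ satisfies $1\leq r\leq n-1$. Here $\dim R\leq r^2$ and $b=\dim K=n-r$.

If the second component of $\varepsilon(X,Y)$ is zero, then $X=Y$, and the first component is $[X,N]$, which is traceless and so lies in $V_0$. Hence $\rk\varepsilon\leq\dim V+\dim V_0=2n-1$. Lemma~\ref{lem:restriction} gives
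\[
\dim G_T\leq2n-1+r^2+(n-r)^2=n^2+1-2(r-1)(n-1-r)\leq n^2+1.
\]

\paragraph{Step 2: Equality forces rank one.}
Suppose that $\dim G_T=n^2+1$. Then all estimates in Step~1 are tight:
\[
\rk\varepsilon=2n-1,\qquad R=\End(U),\qquad r\in\{1,n-1\}.
\]
By the first condition, every element of $V_0$ is of the form $[X,N]$. In particular $N=[X,N]$ for some $X$, so $\tr N^k=\tr(N^{k-1}[X,N])=0$ for all $k\geq1$. Thus $N$ is nilpotent, $\lambda=0$ and $M_1=N$.

The space $H$ consists of the pairs $(X,X)$ with $XN=NX$. So by the second condition, $N|_U$ commutes with all of $\End(U)$. It is therefore scalar, and being nilpotent it is zero. This means $U\subseteq K$, so $r\leq n-r$. The third condition now gives $r=1$.

\paragraph{Step 3: Identify the tensor.}
We have shown that every nonzero element of $V_0$ has rank one. Fix one such element $N$. Two rank-one matrices with different images and different kernels have a sum of rank two, so
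\[
V_0=\{N'\in V_0:\im N'\subseteq\im N\}\cup\{N'\in V_0:\ker N'\supseteq\ker N\}.
\]
Hence $V_0$ equals one of these two subspaces. After transposing if necessary, all of $V_0$ vanishes on one hyperplane $L$, and after conjugating, $L=\linspan(e_2,\dots,e_n)$. A traceless matrix vanishing on $L$ has the form $ue_1^{\mathsf T}$ with $u\in L$. Since $\dim V_0=n-1$, every $u\in L$ occurs. So $V$ is the slice span of $\mathsf N_n$ from Example~\ref{ex:null}. This proves Theorem~\ref{th:invertible}, and with it Theorem~\ref{th:main}.\qed

\end{document}
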